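\documentclass[10pt,final,twocolumn,journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Optimal Sparse Rank Sketches over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how sparse a random matrix can be if it must preserve the dimension of an unknown subspace.
Let $c_s$ be the satisfiability threshold of random $s$-XORSAT, $s\ge 3$.
We show that a $0/1$ matrix with $m$ rows and $s$ randomly placed ones per column is injective with high probability on any given subspace of dimension at most $(c_s-\epsilon)m$.
This holds over every field, including $\F_2$.
For example, three ones per column and $1.09k$ rows suffice for dimension $k$.
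When the ambient dimension is much larger than $k$, no matrix distribution with as few nonzero entries does better.

We also consider the setting of Wiedemann's preconditioner, where the dimension is unknown and every prefix of the rows must serve as a sketch.
We prove that its order $n\log^2 n$ of nonzero entries is necessary, and identify the optimal constant.

The main mathematical step is to show that adding an arbitrary matrix to a sparse random matrix does not lower its full rank threshold.
We compare the expected corank with a smooth solution of a differential inequality, and exclude short dependencies by an encoding argument.
\end{abstract}

\section{Introduction}

A \emph{rank sketch} is a random $m\times n$ matrix $\mathbf{S}$ that is likely to be injective on any fixed $k$-dimensional subspace of $\F^n$.
It is drawn without knowledge of the subspace.
Multiplying a large matrix by such sketches on both sides gives a small matrix of the same rank, as long as that rank is at most $k$.
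This reduction is a basic tool of exact linear algebra, both in black box methods~\cite{Wiedemann,KS,CEKSTV} and in fast rank algorithms~\cite{CKL}.

Two parameters govern the cost.
The number of rows $m$ is the size of the reduced problem.
The number of nonzero entries per column is the price of the reduction.
The two compete: a dense random matrix needs only $k+O(1)$ rows, whereas a matrix with one entry per column needs about $k^2$.

Over a large field the trade-off is a question about matchings.
Fill the support of $\mathbf{S}$ with random coefficients.
If $k$ suitable columns can be matched to distinct rows, then a determinant is a nonzero polynomial in those coefficients, and it is unlikely to vanish.
Over a small field the last step fails.
One can pass to an extension field, but this multiplies the cost of all later arithmetic.

The rank of sparse random matrices over small fields is well understood.
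That theory, however, describes only how a sketch acts on subspaces spanned by coordinate vectors.
The basis vectors of a general subspace are dense, and so are their images.
The question is whether some subspace is harder than a coordinate subspace, and whether some cleverly designed sketch is better than the obvious one.

\textbf{Our Contribution:}
We show that the answer to both questions is no.
The matrix with $s\ge3$ random ones per column preserves every subspace up to the threshold $k/m=c_s$ that is known for coordinate subspaces, whatever the field.
Beyond that threshold, every sketch with $s$ nonzero entries per column on average fails on some subspace.
For each ratio $k/m$ above the threshold we also find the smallest possible loss of dimension, and the same matrix attains it.

We then turn to sketches with only $k+O(1)$ rows.
If $k$ is known, about $\ln k$ entries per column are necessary and sufficient.
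If one matrix must serve all values of $k$, the optimum is about $\frac12\ln^2 n$ per column.
In particular, the preconditioner that goes back to Wiedemann~\cite{Wiedemann,CEKSTV} has the optimal order of sparsity.

Our results have limits.
The failure probability that we prove decays only polynomially.
The lower bounds concern a single sparse matrix, and do not apply to a product of sparse matrices.
We also say nothing about numerical conditioning.

The technical core is a statement about the sum $\mathbf{A}+\mathbf{B}$ of a sparse random matrix and an arbitrary one.
Section~\ref{sec:perspective} explains why the usual tools do not cover it.

\section{Problem Description}
\label{sec:problem}

Let $\F$ be a field and let $\mathbf{S}$ be a random $m\times n$ matrix over $\F$.
We say that $\mathbf{S}$ \emph{preserves} a subspace $V\subseteq\F^n$ if $\dim\mathbf{S}V=\dim V$.
The difference $\dim V-\dim\mathbf{S}V$ is the \emph{loss}.
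We would like the distribution of $\mathbf{S}$ to have the following properties.
\begin{itemize}
\item \emph{Obliviousness.} Every fixed subspace of dimension $k$ is preserved with probability close to one.
\item \emph{Small overhead.} The number of rows is not much larger than $k$.
\item \emph{Sparsity.} There are few nonzero entries.
\item \emph{No field extension.} The entries lie in $\F$, however small $\F$ is.
\end{itemize}

Often the rank of interest is not known in advance.
We call an $(n+d)\times n$ random matrix \emph{rateless with overhead $d$ and error $\eta$} if, for every $k$ and every subspace $V$ of dimension $k$, its first $k+d$ rows preserve $V$ with probability at least $1-\eta$.

The answers are expressed through the function
\begin{equation}
\psi(z)=z+(1-z)\ln(1-z)=\sum_{i\ge2}\frac{z^i}{i(i-1)}
\label{eq:psi}
\end{equation}
on $[0,1]$, with $\psi(1)=1$. Define
\begin{align}
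c_s&=\inf_{0<z\le1}\frac{\psi(z)}{z^s},\\
\Delta_s(t)&=\max_{0\le z\le1}\bigl(tz^s-\psi(z)\bigr).
\end{align}
Thus $\Delta_s(t)=0$ for $t\le c_s$ and $\Delta_s(t)>0$ for $t>c_s$.
For $s\ge 3$ we have $1/2\le c_s\le1$.

A subspace is a \emph{coordinate subspace} if it is spanned by unit vectors $\mathbf{e}_i$.
A \emph{circuit} is a minimal linearly dependent set of columns.

\section{Prior Work}

Wiedemann~\cite{Wiedemann} introduced sparse random matrices as preconditioners over arbitrary finite fields.
In the form developed by Chen \emph{et al.}~\cite{CEKSTV}, the density of the $i$-th row decays like $(\log n)/i$.
This gives $O(n\log^2 n)$ nonzero entries and does not require the rank to be known.
Eberly~\cite{Eberly} extended the analysis.
We are not aware of an earlier matching lower bound.
Structured alternatives include Toeplitz matrices~\cite{KS} and butterfly networks~\cite{CEKSTV} over large fields, and the linear size circuits of Druk and Ishai~\cite{DI} over small ones.
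These are not single sparse matrices.

The closest earlier work is by Cheung, Kwok and Lau~\cite{CKL}.
They compress to $O(k)$ dimensions with two nonzero entries per column, using matchings and the Schwartz--Zippel lemma.
Their coefficients come from a field of polynomial size, and small fields are handled through an extension.
Over the reals one usually asks also for a bound on the smallest singular value.
That requirement is harder to meet with sparse matrices; see Huang, Rudelson and Tikhomirov~\cite{HRT}.

For a coordinate subspace, the problem is to decide when $k$ random $s$-sparse vectors in $\F^m$ are independent.
Over $\F_2$ the threshold is $c_s$, by results of Dubois and Mandler~\cite{DM}, Dietzfelbinger \emph{et al.}~\cite{DGMMPR}, and Pittel and Sorkin~\cite{PS}.
Other fields are treated in~\cite{ACGM,CEGHR,CGHLMR}.
The same number is the threshold for matching the columns to distinct rows~\cite{FP,FM}.
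Matrices with independent entries of logarithmic density were studied by Bl\"omer, Karp and Welzl~\cite{BKW}.

Our proofs use three ideas from the literature.
Adding random unit vectors to break correlations, known as \emph{pinning}, goes back to Montanari~\cite{Montanari} and was applied to ranks in~\cite{ACGM,CEGHR}.
Combining convexity with a comparison principle for a Hamilton--Jacobi equation is an approach from mean field inference, used by Chen, Mourrat and Xia~\cite{CMX}.
The concavity of matroid rank under Poisson sampling is due to Dughmi, Roughgarden and Yan~\cite{DRY}.
We prove the versions that we need.

\section{Optimal Sparse Sketches}

The construction is the simplest possible.
Each column of $\mathbf{S}$ independently chooses $s$ distinct rows uniformly at random.
It has a one in those rows and zeros elsewhere.
We call this the \emph{uniform $s$-sparse sketch}.
It does not depend on the field.

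\begin{theorem}
\label{thm:main}
Fix an integer $s\ge3$ and a real $c>0$.
Let $\F$ be any field, and let $V\subseteq\F^n$ be any subspace of dimension $k\le cm$.
Let $\mathbf{S}$ be the uniform $s$-sparse sketch with $m$ rows.
\begin{enumerate}
\item The expected loss is at most $m\Delta_s(k/m)+O(m^{8/9})$.
\item If $c<c_s$, then $\mathbf{S}$ preserves $V$ with probability $1-O(m^{-1/6})$.
\end{enumerate}
The implied constants depend only on $s$ and $c$.
\end{theorem}

Both parts are optimal.
In the next theorem the columns may be dependent, may have different weights, and may carry any coefficients.

\begin{theorem}
\label{thm:converse}
(Converse) Fix reals $s\ge1$ and $c>0$, and let $k=\lceil cm\rceil\le n$.
Let $\mathbf{S}$ be a random $m\times n$ matrix over any field that always has at most $sn$ nonzero entries.
\begin{enumerate}
\item Some coordinate subspace of dimension $k$ has expected loss at least
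$m\Delta_s(k/m)-\sqrt{k}-k^2/(2n)$.
\item If $c>c_s$, then some coordinate subspace of dimension $k$ is preserved with probability at most $e^{-\Omega(m)}+O(k/n)$.
\end{enumerate}
\end{theorem}

Consequently, when $n/k\to\infty$, the least number of rows of a sketch with $s\ge3$ entries per column is $(1+o(1))k/c_s$ over every field.
Some condition on $n$ is needed, since for $n=k$ the identity matrix is a perfect sketch.

As an application, let $\mathbf{M}$ be any matrix and let $\mathbf{S},\mathbf{S}'$ be independent uniform $3$-sparse sketches with $\lceil1.09k\rceil$ rows.
Apply Theorem~\ref{thm:main} to a subspace of the column space of $\mathbf{M}$, and then to a subspace of the row space of $\mathbf{S}\mathbf{M}$.
With probability $1-O(k^{-1/6})$,
\[
\min\{\rank(\mathbf{S}\mathbf{M}\mathbf{S}'^{T}),k\}=\min\{\rank\mathbf{M},k\}.
\]
Forming the product takes nine additions in $\F$ per nonzero entry of $\mathbf{M}$.

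We now consider sketches with a constant number of extra rows.

\begin{theorem}
\label{thm:rateless-lower}
Fix an integer $d\ge0$ and $\eta\in(0,1)$. The following hold over any field.
\begin{enumerate}
\item Let $k\to\infty$ with $k=o(n)$.
If a random $(k+d)\times n$ matrix preserves each $k$-dimensional subspace with probability at least $1-\eta$, then its expected number of nonzero entries is at least $(1-\eta-o(1))\,n\ln k$.
\item A rateless sketch with overhead $d$ and error $\eta$ has at least
\[
\bigl(\tfrac{1-\eta}{2}-o(1)\bigr)\,n\ln^2 n
\]
nonzero entries in expectation.
\end{enumerate}
\end{theorem}

The constants $1$ and $1/2$ are tight as $\eta\to0$.
The next theorem shows this with a construction of Wiedemann's type and a first moment analysis in the style of~\cite{Wiedemann,BKW}.
We include it to fix the constants.

\begin{theorem}
\label{thm:rateless-upper}
Fix a prime power $q$, an integer $d\ge0$ and $\gamma\in(0,1)$.
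Over $\F_q$ there are:
\begin{enumerate}
\item for all large $k$, a sketch with $k+d$ rows, failure probability at most $2q^{-d}$ in dimension $k$, and $(1+\gamma)\,n\ln(k+d)$ nonzero entries in expectation;
\item a rateless sketch with overhead $d$, error $2q^{-d}$, and $\bigl(\frac{1+\gamma}{2}+o(1)\bigr)\,n\ln^2 n$ nonzero entries in expectation.
\end{enumerate}
\end{theorem}

\section{A hypergraph perspective}
\label{sec:perspective}

Every $k$-dimensional subspace $V\subseteq\F^n$ has an $n\times k$ basis matrix that contains the identity in some $k$ rows.
Multiplying this basis by $\mathbf{S}$ gives
\begin{equation}
\mathbf{N}=\mathbf{A}+\mathbf{B}.
\label{eq:shift}
\end{equation}
Here $\mathbf{A}$ consists of the corresponding $k$ columns of $\mathbf{S}$, and $\mathbf{B}$ depends only on the other columns.
If the columns of $\mathbf{S}$ are independent, we may condition on $\mathbf{B}$.
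For the uniform sketch, $\mathbf{A}$ is the incidence matrix of a random $s$-uniform hypergraph with $m$ vertices and $k$ edges.
The loss is $k-\rank\mathbf{N}$.

If the nonzero entries of $\mathbf{A}$ were indeterminates, $\mathbf{B}$ would be harmless.
An assignment of the edges to distinct incident vertices gives a monomial of top degree in a maximal minor, and $\mathbf{B}$ cannot cancel it.
For a $0/1$ matrix this reasoning is unavailable.

The methods for $\mathbf{B}=\mathbf{0}$ do not transfer directly either.
A union bound over kernel vectors stops short of the threshold: for $s=3$ over $\F_2$ it reaches only $k/m\approx0.889$~\cite{Calkin}.
The sharp results either first remove edges that contain a vertex of degree one, or add vertices to the hypergraph one at a time.
Both use that a vertex meets few columns, and this is false for $\mathbf{N}$.

We use only one feature of the columns.
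Call a vertex $\rho$ \emph{frozen} in a subspace $W\subseteq\F^m$ if $\mathbf{e}_\rho\in W$.
After a little pinning, a new column is unlikely to lie in $W$ unless all $s$ vertices of its edge are frozen, whatever vector is added to it.
The fraction of frozen vertices can in turn be read from the effect of further pins on the codimension of $W$.
Together these facts give a differential inequality for the codimension, in which $\mathbf{B}$ does not appear.

\section{Numerical Values}

At the point where $\psi(z)/z^s$ is smallest, the number $\xi=-\ln(1-z)$ satisfies
\[
s=\frac{\xi(1-e^{-\xi})}{1-e^{-\xi}-\xi e^{-\xi}},
\qquad
c_s=\frac{\xi}{s(1-e^{-\xi})^{s-1}}.
\]
This is the usual description of the XORSAT threshold~\cite{DGMMPR,PS}.
Table~\ref{tab:values} lists the first values and the optimal number of rows per dimension.

\begin{table}[htbp]
\centering
\caption{Optimal overhead with $s$ nonzero entries per column.}
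\label{tab:values}
\begin{tabular}{c|ccccc}
$s$ & 3 & 4 & 5 & 6 & 7\\
\hline
$c_s$ & 0.9179 & 0.9768 & 0.9924 & 0.9974 & 0.9991\\
$1/c_s$ & 1.0894 & 1.0238 & 1.0076 & 1.0026 & 1.0009
\end{tabular}
\end{table}

\section{Analysis and Proofs}

We use three standard inequalities~\cite{BLM}.
Suppose that $X$ is a function of $N$ independent variables, and that changing one of them changes $X$ by at most $b$.
Then $\Var X\le Nb^2/2$ (Efron--Stein), and $\Pr(X\ge\E X+a)\le\exp(-2a^2/(Nb^2))$ for $a>0$ (bounded differences).
Suppose instead that $X$ is a bounded function of independent Poisson variables with means $\lambda_v$, and let $D_vX$ be its change when the $v$-th variable increases by one.
Then $\Var X\le\sum_v\lambda_v\E(D_vX)^2$ (Poisson Poincar\'e inequality).
In the same setting, $\partial\,\E X/\partial\lambda_v=\E D_vX$.

\subsection{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:shift}, it suffices to study the vectors
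\[
\mathbf{v}_i=\mathbf{a}_i+\mathbf{b}_i,\qquad i=1,\dots,k,
\]
where the $\mathbf{b}_i\in\F^m$ are arbitrary and fixed.
Each $\mathbf{a}_i$ is the sum of $s$ unit vectors, indexed by a uniformly random ordered tuple of distinct rows.
We call the $s$ positions of this tuple the \emph{slots} of column $i$.
We may assume that $m$ is large.

Take an independent sequence of independent uniformly random unit vectors, the \emph{pins}.
Let $W(j,\ell)$ be the span of $\mathbf{v}_1,\dots,\mathbf{v}_j$ and the first $\ell$ pins.
Put
\[
R(j,\ell)=m-\dim W(j,\ell),\qquad r(j,\ell)=\E R(j,\ell).
\]
Let $f(j,\ell)$ be the fraction of rows frozen in $W(j,\ell)$.
Then
\begin{equation}
r(j,\ell)-r(j,\ell+1)=1-\E f(j,\ell).
\label{eq:pin}
\end{equation}
The right side is nonincreasing in $\ell$, so $r(j,\cdot)$ is convex.
Set $H=\lceil m^{3/4}\rceil$.

The first lemma turns information about pins into information about the next column.

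\begin{lemma}
\label{lem:step}
Let $j<k$, $\ell\le m\ln m$ and $z\in[0,1]$. If
$r(j,\ell)-r(j,\ell+H)\ge H(1-z)$, then
\[
\Pr\bigl(\mathbf{v}_{j+1}\in W(j,\ell)\bigr)\le z^s+O\bigl(m^{-1/4}\sqrt{\ln m}\bigr).
\]
\end{lemma}

The second lemma solves the resulting recursion. For $z\in[0,1]$ define the affine function
\begin{equation}
P_z(t,\sigma)=1-\psi(z)-\sigma(1-z)-t(1-z^s).
\label{eq:plane}
\end{equation}

\begin{lemma}
\label{lem:compare}
Uniformly in $j\le k$ and $\ell\ge0$,
\[
r(j,\ell)\le m\max_{0\le z\le1}P_z\Bigl(\frac jm,\frac\ell m\Bigr)+O(m^{8/9}).
\]
\end{lemma}

The third lemma excludes short dependencies.

\begin{lemma}
\label{lem:short}
There is $\delta>0$, depending only on $s$, such that for $k\le m$ the probability that $\mathbf{v}_1,\dots,\mathbf{v}_k$ contain a circuit of size at most $\delta m$ is $O(1/m)$.
\end{lemma}

We first derive the theorem.
The loss equals $k-m+R(k,0)$, and $\max_zP_z(t,0)=1-t+\Delta_s(t)$.
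Thus part 1 is the case $j=k$, $\ell=0$ of Lemma~\ref{lem:compare}.

For part 2, put $\kappa=1-c/c_s>0$.
For $t\le c$, the definition of $c_s$ and~\eqref{eq:psi} give
$tz^s-\psi(z)\le-\kappa\psi(z)\le-\kappa z^2/2$.
Hence
\[
\max_zP_z(t,\sigma)\le1-t-\sigma+\frac{\sigma^2}{2\kappa}.
\]
Take $j=k-1$ and $L=\lceil m^{17/18}\rceil$.
Lemma~\ref{lem:compare} gives $r(j,L)\le m-j-L+O(m^{8/9})$, while trivially $r(j,0)\ge m-j$.
Since $r(j,\cdot)$ is convex and $H\le L$,
\begin{align*}
\frac{r(j,0)-r(j,H)}{H}&\ge\frac{r(j,0)-r(j,L)}{L}\\
&\ge1-O(m^{-1/18}).
\end{align*}
Apply Lemma~\ref{lem:step} with $\ell=0$ and $z=O(m^{-1/18})$.
As $s\ge3$, the vector $\mathbf{v}_k$ lies in the span of the others with probability $O(m^{-1/6})$.

The shifts $\mathbf{b}_i$ were arbitrary, so we may reorder the columns.
The same bound therefore holds for every column.
By Markov's inequality, with probability $1-O(m^{-1/6})$ at most $\delta m$ columns lie in the span of the others.
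Every circuit consists of such columns.
Lemma~\ref{lem:short} now shows that there is no circuit at all, with probability $1-O(m^{-1/6})$.
It remains to prove the three lemmas.

\subsubsection{Proof of Lemma~\ref{lem:step}: One more column}

Put $h=\lceil\sqrt m\,\rceil$.
For each $\ell'$, let $\alpha(\ell')$ be the largest number of unit vectors that have one and the same nonzero image in $\F^m/W(j,\ell')$.
The next pin is one of these vectors with probability $\alpha(\ell')/m$, and in that case it freezes all of them.
At most $m$ rows can ever become frozen, so
\[
\sum_{\ell'=\ell}^{\ell+h-1}\frac{\E\,\alpha(\ell')^2}{m}\le m.
\]
Fix $\ell'$ in this range with $\E\,\alpha(\ell')\le m/\sqrt h\le m^{3/4}$.
Write $W'=W(j,\ell')$, $f=f(j,\ell')$ and $\alpha=\alpha(\ell')$.

Condition on $W'$, which is independent of $\mathbf{v}_{j+1}$.
All $s$ slots of $\mathbf{v}_{j+1}$ are frozen with probability at most $f^s$.
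Next consider a particular slot, and condition on the other $s-1$.
The event $\mathbf{v}_{j+1}\in W'$ prescribes the image in $\F^m/W'$ of the unit vector in this slot.
So the probability that this event occurs and the slot is not frozen is at most $\alpha/(m-s+1)$.
Since $W(j,\ell)\subseteq W'$,
\begin{equation}
\Pr\bigl(\mathbf{v}_{j+1}\in W(j,\ell)\bigr)\le\E f^s+O(m^{-1/4}).
\label{eq:step1}
\end{equation}

We now bound $f$. Let $D=R(j,\ell)-R(j,\ell+H)$.
Let $\mathcal{F}$ be generated by $\mathbf{v}_1,\dots,\mathbf{v}_j$ and the first $\ell'$ pins.
Each pin after the first $\ell'$ lowers the codimension with conditional probability at most $1-f$.
Therefore
\[
\E[D\mid\mathcal{F}]\le h+H(1-f).
\]
By hypothesis $\E D\ge H(1-z)$, and so
\[
H(f-z)\le h+\E D-\E[D\mid\mathcal{F}].
\]
The variable $D$ depends on $j+\ell+H=O(m\ln m)$ independent vectors.
Replacing one of them changes $D$ by at most $2$.
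Thus $\Var D=O(m\ln m)$, and
\[
\E(f-z)_+\le\frac{h+\sqrt{\Var D}}{H}=O\bigl(m^{-1/4}\sqrt{\ln m}\bigr).
\]
Insert $f^s\le z^s+s(f-z)_+$ into~\eqref{eq:step1} to finish. $\qed$

\subsubsection{Proof of Lemma~\ref{lem:compare}: Comparison with a smooth barrier}

Put $\beta=m^{1/8}$, $\theta=m^{-1/9}$ and $\mathcal{Z}=\{0,\frac1m,\dots,1\}$. Define
\[
\phi(t,\sigma)=\frac1\beta\ln\sum_{z\in\mathcal{Z}}e^{\beta P_z(t,\sigma)}.
\]
This function is convex, and
\begin{equation}
\max_{z\in\mathcal{Z}}P_z\le\phi\le\max_{z\in\mathcal{Z}}P_z+\frac{\ln(m+1)}{\beta}.
\label{eq:softmax}
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $z\in\mathcal{Z}$ with weights proportional to $e^{\beta P_z(t,\sigma)}$. Then
\[
\phi_\sigma=\langle z\rangle-1,\qquad
\phi_t=\langle z^s\rangle-1,\qquad
\phi_{\sigma\sigma}\le\beta.
\]
We show by induction on $j$ that, for all $\ell\ge0$,
\begin{equation}
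r(j,\ell)\le U(j,\ell):=m\,\phi\Bigl(\frac jm,\frac\ell m\Bigr)+\ln m+j\theta.
\label{eq:barrier}
\end{equation}
Together with~\eqref{eq:softmax}, this proves the lemma.

The pins alone give $r(j,\ell)\le m(1-1/m)^\ell\le me^{-\ell/m}$.
If $\ell\ge m\ln m$, this is at most $1$, whereas $\phi\ge P_1=0$.
So~\eqref{eq:barrier} holds for these $\ell$ and all $j$.
From now on let $\sigma=\ell/m<\ln m$.

For $j=0$, the point $z^*=1-e^{-\sigma}$ satisfies $P_{z^*}(0,\sigma)=e^{-\sigma}$.
Round $z^*$ down to $z\in\mathcal{Z}$.
As $\psi$ is increasing, $P_z(0,\sigma)\ge e^{-\sigma}-\sigma/m$.
This gives~\eqref{eq:barrier} for $j=0$.

Assume~\eqref{eq:barrier} for some $j<k$ and all $\ell$.
Evaluate the averages and derivatives at $(j/m,\sigma)$.
Convexity in $t$ gives
\begin{equation}
U(j+1,\ell)\ge U(j,\ell)-1+\langle z^s\rangle+\theta.
\label{eq:Ustep}
\end{equation}
If $r(j,\ell)\le U(j,\ell)-1$, we are done, because $r(j+1,\ell)\le r(j,\ell)$.

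Otherwise, the induction hypothesis at $\ell+H$ and Taylor's formula give
\begin{align*}
r(j,\ell)-r(j,\ell+H)&\ge U(j,\ell)-1-U(j,\ell+H)\\
&\ge H(1-\langle z\rangle)-\frac{\beta H^2}{2m}-1.
\end{align*}
So Lemma~\ref{lem:step} applies, with a parameter in $[0,1]$ that is at most $\langle z\rangle+O(m^{-1/8})$.
By Jensen's inequality, for large $m$,
\begin{align*}
\Pr\bigl(\mathbf{v}_{j+1}\in W(j,\ell)\bigr)&\le\langle z\rangle^s+O(m^{-1/8})\\
&\le\langle z^s\rangle+\theta.
\end{align*}
Finally,
\[
r(j+1,\ell)=r(j,\ell)-1+\Pr\bigl(\mathbf{v}_{j+1}\in W(j,\ell)\bigr),
\]
which is at most $U(j+1,\ell)$ by~\eqref{eq:Ustep}. $\qed$

\subsubsection{Proof of Lemma~\ref{lem:short}: No short circuits}

Two of the vectors $\mathbf{a}_i$ coincide with probability at most $k^2/\binom ms=O(1/m)$.
It therefore suffices to count circuits in which all the $\mathbf{a}_i$ are different.

Fix a set $J$ of $j\le m$ columns.
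Let $\mathbf{A}_J$, $\mathbf{B}_J$ and $\mathbf{N}_J$ be the corresponding submatrices.
Call an assignment of rows to the $sj$ slots \emph{bad} if it makes $J$ such a circuit.
For a bad assignment, the kernel of $\mathbf{N}_J$ is spanned by a vector $\mathbf{x}$ with no zero coordinate.

Group the slots into \emph{classes} according to their row, and call that row the \emph{label} of the class.
Say that a class \emph{cancels} if the sum of $x_i$ over the columns $i$ in it is zero.
Let $u$ be the number of cancelling classes.
Each has at least two slots, so $u\le sj/2$.
Each also gives a linear equation on $\F^J$ that does not depend on its label.
Let these $u$ equations have rank $u-\nu$.
Their solution space $X$ contains $\mathbf{x}$ and has dimension $w=j-u+\nu$.

\emph{Claim:} $\nu\le(s-2-\frac1{33})j$.

Choose an equation and a variable in it, discard the at most $s$ equations that contain this variable, and repeat.
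The chosen equations form a triangular system.
Hence the rank is at least $u/s$, and $\nu\le(1-1/s)u$.
For $s\ge4$ this gives $\nu\le(s-1)j/2\le(s-\frac52)j$.
For $s=3$ and $u\le(\frac32-\frac1{22})j$ it gives $\nu\le\frac{32}{33}j$.

Suppose finally that $s=3$ and $u>(\frac32-\frac1{22})j$.
Let $u_2$ cancelling classes have exactly two slots.
From $2u_2+3(u-u_2)\le3j$ we get $u_2\ge 3u-3j$.
So at most $3j-2u_2<\frac3{11}j$ slots lie outside these $u_2$ classes.
View the $u_2$ classes as the edges of a loopless multigraph on $J$.
A component with one or two vertices has at least two outside slots, because the $\mathbf{a}_i$ are different.
The number of components is therefore at most $\frac13j+\frac3{22}j$.
The equations of a spanning forest are independent over any field.
Thus the rank is at least $\frac23j-\frac3{22}j$, and
\[
\nu\le\tfrac32j-\tfrac23j+\tfrac3{22}j=\tfrac{32}{33}j.
\]
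This proves the claim.

We now describe a bad assignment in four steps.
\begin{enumerate}
\item Give the partition into classes, and mark those that cancel.
We specify the first slot of each class, the marks, and the class of every other slot.
There are at most $4^{sj}$ choices for the first two items.
If there are $g$ classes, there are at most $(sj)^{sj-g}$ choices for the third.
This step determines $X$.
\item Give the labels of the cancelling classes, in at most $m^u$ ways.
\item Some $w-1$ rows of $\mathbf{N}_J$ cut $X$ down to the line spanned by $\mathbf{x}$.
Say that $y_1$ of them label classes that do not cancel, and that $y_0=w-1-y_1$ do not.
For the first kind, give the set of classes and their labels.
For the second kind, give only the set of rows.
There are at most $2^{sj}$ sets of classes, and then at most $m^{y_1}\binom m{y_0}$ choices.
A row of $\mathbf{A}_J$ of the second kind vanishes on $X$.
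So these data determine all $w-1$ equations on $X$, and hence $\mathbf{x}$ up to a scalar.
\item Since $\mathbf{A}_J\mathbf{x}=-\mathbf{B}_J\mathbf{x}$, the labels of the classes that do not cancel form exactly the support of $\mathbf{B}_J\mathbf{x}$.
This set is now known, and it has at most $sj$ elements.
The remaining labels can be given in at most $(sj)^{g-u-y_1}$ ways.
\end{enumerate}
We have $\binom m{y_0}\le(m/j)^{y_0}e^j$ and $u+y_0+y_1=j+\nu-1$.
By the claim, the number of bad assignments is at most
\[
8^{sj}e^j(sj)^{sj}\Bigl(\frac mj\Bigr)^{(s-1-\frac1{33})j-1}.
\]
Each has probability at most $(2/m)^{sj}$, and there are at most $(em/j)^j$ sets $J$.
The expected number of these circuits of size $j$ is thus at most
$K^j(j/m)^{1+j/33}$,
where $K$ depends only on $s$.
Choose $\delta$ with $K\delta^{1/33}\le1/2$.
The sum over $1\le j\le\delta m$ is at most $m^{-1}\sum_jj2^{-j}=O(1/m)$. $\qed$

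\subsection{Proof of Theorem~\ref{thm:converse}}

We need the following case of the concavity result of~\cite{DRY}.

\begin{lemma}
\label{lem:convex}
Take a finite list of vectors in $\F^m$.
Sample each entry $\mathbf{v}$ of the list a Poisson number of times with mean $\lambda_{\mathbf{v}}$, independently, and let $W$ be the span of the sample.
Then $\Phi(\lambda)=\E[m-\dim W]$ is convex in $\lambda$, and $\partial\Phi/\partial\lambda_{\mathbf{v}}=-\Pr(\mathbf{v}\notin W)$.
\end{lemma}

\begin{proof}
The formula for the first derivative is immediate. Differentiating again gives
\[
\frac{\partial^2\Phi}{\partial\lambda_{\mathbf{u}}\partial\lambda_{\mathbf{v}}}
=\Pr(\mathbf{v}\notin W,\ \mathbf{v}\in W+\F\mathbf{u}).
\]
This is the probability that $\mathbf{u}$ and $\mathbf{v}$ have nonzero parallel images in $\F^m/W$.
For fixed $W$, the indicator matrix of this relation is a direct sum of all-ones blocks and a zero block.
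The Hessian is an average of such matrices, so it is positive semidefinite.
\end{proof}

Fix a realization of $\mathbf{S}$, with column weights $w_1,\dots,w_n$.
Apply the lemma to the list of its $n$ columns and the $m$ unit vectors.
Let $\lambda^0$ give rate $\sigma$ to each unit vector and rate $0$ to each column.
Let $\lambda^1$ give rate $k/n$ to each column and rate $0$ to each unit vector.
Put $z=1-e^{-\sigma}$.

At $\lambda^0$ we have $\Phi=me^{-\sigma}$.
The derivative for a unit vector is $-e^{-\sigma}$.
The derivative for column $i$ is $-(1-z^{w_i})$, since that column lies in $W$ exactly when its whole support is sampled.
The tangent plane at $\lambda^0$ lies below $\Phi$, so
\begin{align*}
\Phi(\lambda^1)&\ge me^{-\sigma}(1+\sigma)-k+\frac kn\sum_iz^{w_i}\\
&\ge m\bigl(1-\psi(z)\bigr)-k+kz^s.
\end{align*}
The last step uses Jensen's inequality and $\sum_iw_i\le sn$.
Optimize over $z$ and write $\Delta=\Delta_s(k/m)$.
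A Poisson$(k)$ number of uniformly random columns then has expected rank at most $k-m\Delta$.

Let $Y$ be the rank of exactly $k$ independent uniformly random columns.
A Poisson$(k)$ variable differs from $k$ by at most $\sqrt k$ in expectation.
Hence $\E Y\le k-m\Delta+\sqrt k$.
Let $Q$ be the number of draws that repeat an earlier index, so that $\E Q\le k^2/(2n)$.
Complete the distinct indices at random to a set of size $k$.
This set is uniformly distributed, and its columns have rank at most $Y+Q$.
Averaging over $\mathbf{S}$ and choosing the worst set proves part 1.

If $c>c_s$, then $\Delta\ge\Delta_s(c)>0$.
The columns of the set can be independent only if $Q\ge m\Delta/2$ or $Y\ge k-m\Delta/2$.
The first event has probability $O(k/n)$, by Markov's inequality.
The second has probability $e^{-\Omega(m)}$, by bounded differences.
Averaging again proves part 2. $\qed$

\subsection{Proof of Theorem~\ref{thm:rateless-lower}}

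Fix $\gamma\in(0,1/4)$.
Call a fixed matrix with $k+d$ rows and $n$ columns \emph{good} if at least a $\gamma$ fraction of its $k$-sets of columns are independent.

\begin{lemma}
\label{lem:rows}
There are constants $C$ and $k_0$, depending only on $\gamma$ and $d$, with the following property.
If $k_0\le k\le\gamma n/4$, then any $a$ rows of a good matrix contain at least
\[
\frac{na\ln(a/C)}{(1+\gamma)^2k}
\]
nonzero entries.
\end{lemma}

\begin{proof}
Let $I$ be the set of $a$ rows.
Sample each column a Poisson$(\tau/n)$ number of times, independently.
Let $X_\tau$ be $a$ minus the rank of the sampled columns restricted to $I$, and put $\mu(\tau)=\E X_\tau$.

Let $\tau\ge\tau_0=(1+\gamma)k$.
The number of distinct sampled columns is binomial, with mean at least $(1+\gamma/2)k$.
If $k_0$ is large, this number is at least $k$ with probability at least $1/2$.
Given its size, the sampled set is uniform.
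It therefore contains $k$ independent columns with probability at least $\gamma/2$.
Such columns have rank at least $k-(k+d-a)=a-d$ on $I$.
Hence
\[
\Pr(X_\tau\le d)\ge\gamma/2.
\]

One more sampled column changes $X_\tau$ by $0$ or $-1$.
The Poisson Poincar\'e inequality gives $\Var X_\tau\le-\tau\mu'(\tau)$.
As long as $\mu(\tau)>d$, Chebyshev's inequality now yields
\[
\frac{\mathrm{d}}{\mathrm{d}\tau}\,\frac1{\mu(\tau)-d}
=\frac{-\mu'(\tau)}{(\mu(\tau)-d)^2}\ge\frac{\gamma}{2\tau}.
\]
Integrate from $\tau_0$ to $\tau_1=(1+\gamma)\tau_0$.
Since $\mu$ is nonincreasing, we obtain
\[
\mu(\tau_1)\le C:=d+\frac{2}{\gamma\ln(1+\gamma)}.
\]

On the other hand, $X_\tau$ is at least the number of rows of $I$ that vanish on the sample.
If these rows have average weight $\bar w$, Jensen's inequality gives $\mu(\tau_1)\ge a\exp(-\tau_1\bar w/n)$.
Thus $a\bar w\ge na\ln(a/C)/\tau_1$.
\end{proof}

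Suppose that a random matrix with $k+d$ rows preserves each coordinate subspace of dimension $k$ with probability at least $1-\eta$.
Its expected fraction of independent $k$-sets is then at least $1-\eta$.
So it is good with probability at least $1-\eta-\gamma$.
Lemma~\ref{lem:rows} with $a=k$, followed by $\gamma\to0$, proves part 1.

For part 2, let $k_i=\lceil(1+\gamma)^i\rceil$, and consider the indices $i$ with $\ln n\le k_i\le\gamma n/4$.
The first $k_i+d$ rows form a good matrix with probability at least $1-\eta-\gamma$.
Apply Lemma~\ref{lem:rows} to the rows $k_{i-1}+1,\dots,k_i$.
There are $(1+o(1))\gamma k_i/(1+\gamma)$ of them.
Their expected number of nonzero entries is thus at least
\[
(1-o(1))\,\frac{(1-\eta-\gamma)\,\gamma}{(1+\gamma)^3}\,n\ln k_i.
\]
These blocks of rows are disjoint, and
\[
\sum_i\ln k_i=(1+o(1))\frac{\ln^2n}{2\ln(1+\gamma)}.
\]
Sum over $i$, use $\ln(1+\gamma)\le\gamma$, and let $\gamma\to0$. $\qed$

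\subsection{Proof of Theorem~\ref{thm:rateless-upper}}

Let $L\ge3$ be a large constant. Put $\pi_i=1$ for $i\le L$, and
\[
\pi_i=\frac{(1+\gamma)\,q}{q-1}\cdot\frac{\ln i}{i}\qquad\text{for }i>L.
\]
For large $L$ this is a nonincreasing sequence of probabilities.
In the rateless sketch, each entry of row $i$ is independently a uniform element of $\F_q$ with probability $\pi_i$, and zero otherwise.
For known $k$, use $\pi_{k+d}$ in all rows.
The expected numbers of nonzero entries are as stated.

Let $m=k+d$, and condition on $\mathbf{B}$ in~\eqref{eq:shift}.
If $m\le L$, then $\mathbf{N}$ is uniform, and the failure probability is at most $q^{k-m}=q^{-d}$.

Otherwise let $\pi=\pi_m$.
For $\mathbf{x}\in\F_q^k$ of weight $j$, the coordinates of $\mathbf{A}\mathbf{x}$ are independent.
Each takes any given value with probability at most
$p_j=\frac1q+(1-\frac1q)e^{-\pi j}$.
The failure probability is therefore at most $\sum_{j\ge1}T_j$, where
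\[
T_j=\binom kj(q-1)^jp_j^m.
\]
We split the sum into three ranges.

If $\pi j\le\gamma/2$, then $p_j\le\exp\bigl(-(1-\frac1q)(1-\frac\gamma4)\pi j\bigr)$.
Hence $T_j\le(qm^{-\gamma/2})^j$, and these terms sum to $o(1)$.

If $\pi j>\gamma/2$, then $p_j\le1-\kappa$ with $\kappa=(1-e^{-\gamma/2})/2$.
Choose a constant $\delta\in(0,1)$ such that $\binom kjq^j\le e^{\kappa m/2}$ for all $j\le\delta m$.
The terms in this range with $j\le\delta m$ also sum to $o(1)$.

If $j>\delta m$, use $p_j^m\le q^{-m}\exp(qme^{-\pi j})$.
This gives
\[
T_j\le q^{-d}\Pr(Z=j)\exp(qme^{-\pi j}),
\]
where $Z$ is binomial with parameters $k$ and $1-1/q$.
Throughout this range the last factor is $e^{o(m)}$.
For $j\ge\E Z/(1+\gamma/2)$ it is $1+o(1)$.
The variable $Z$ falls below that value with probability $e^{-\Omega(m)}$.

Altogether $\sum_jT_j\le q^{-d}+o(1)$ as $m\to\infty$.
This is at most $2q^{-d}$ for all $m>L$, once $L$ is large enough. $\qed$

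\end{document}
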